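\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\operatorname{Inf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf\Large Sharp Growth of the Total $L^1$ Influence of Bounded
Homogeneous Polynomials on the Discrete Cube
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42C10; Secondary 41A17, 46G25, 60E15.
\endgraf \emph{Key words and phrases}. discrete cube, $L^1$ influence,
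homogeneous polynomial, Markov inequality, Krawtchouk polynomial.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad In this article, we show that the largest
possible total $L^1$ influence of a homogeneous polynomial
$f:\{-1,1\}^n\to[-1,1]$ of degree $d$ is of order $d\log d$. Thus the upper
bound of Filmus, Hatami, Keller, and Lifshitz for homogeneous functions is
optimal, and the linear bound that they conjectured fails in this class. As a
consequence, Harris' Markov inequality for homogeneous polynomials can be
sharp, up to an absolute constant, at nearly all the vertices of a cube at
once. The construction uses a tree of depth about $(\log d)^2$, whose levels
add up in the influence but telescope in the supremum norm. It is completed by
a homogenization theorem based on Krawtchouk polynomials.}
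\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Every discrete cube $\{-1,1\}^n$ in this article carries the uniform
probability measure, and its dimension $n$ is unrestricted. A function
$f:\{-1,1\}^n\to\mathbb C$ has a unique expansion
\begin{align*}
f(x)=\sum_{S\subset\{1,\dots,n\}}\widehat f(S)\prod_{r\in S}x_r .
\end{align*}
It has \emph{degree at most $d$} if $\widehat f(S)=0$ whenever $|S|>d$, and it
is \emph{homogeneous of degree $d$} if $\widehat f(S)=0$ whenever $|S|\ne d$.
Let $x^{\oplus r}$ be the point obtained from $x$ by changing the sign of
$x_r$. The \emph{discrete derivatives} and the \emph{total $L^1$ influence} of
$f$ are
\begin{align*}
D_rf(x):=\frac{f(x)-f(x^{\oplus r})}2
\quad\text{and}\quad
\Inf[f]:=\sum_{r=1}^n\E|D_rf| .
\end{align*}

If $f:\{-1,1\}^n\to[-1,1]$ has degree at most $d$, then Parseval's identity
gives $\sum_r\E|D_rf|^2\le d$. In particular, $\Inf[f]\le d$ when $f$ takes
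only the values $\pm1$. In their work on quantum query complexity, Aaronson and
Ambainis \cite{AA} asked whether $\Inf[f]$ is polynomially bounded in $d$ for
all $[-1,1]$-valued $f$. Ba\v{c}kurs and Bavarian \cite{BB} proved that it is,
with the bound $O(d^3)$ in general and $O(d^2)$ for homogeneous functions.
Filmus, Hatami, Keller, and Lifshitz \cite{FHKL} improved these bounds to $d^2$
and $O(d\log d)$, respectively. Following \cite{BB}, they conjectured that
\begin{align}\label{eq:conj}
\Inf[f]\le d .
\end{align}
They obtained linear bounds for monotone functions and for symmetric functions
with $d=o(\sqrt n)$. Related estimates for $L^p$ influences are due to
Eskenazis and Ivanisvili \cite{EI}.

For $d\ge2$, let
\begin{align*}
\mathcal H(d):=\sup\left\{\Inf[f]:n\in\mathbb N,\
f:\{-1,1\}^n\to[-1,1]\text{ is homogeneous of degree }d\right\}.
\end{align*}
The monomial $x_1\cdots x_d$ shows that $\mathcal H(d)\ge d$, and we know of no
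better lower bound for $\mathcal H(d)$ in earlier work. Our main result
determines the order of this quantity.

\begin{theorem}\label{thm:main}
There exist positive absolute constants $c$ and $C$ such that, for any integer
$d\ge2$,
\begin{align*}
c\,d\log d\le\mathcal H(d)\le C\,d\log d .
\end{align*}
\end{theorem}

\begin{remark}
The new part of Theorem \ref{thm:main} is the lower bound. It shows that
\eqref{eq:conj} fails for homogeneous functions, even if $d$ is replaced by any
constant multiple of $d$. We make no claim about the exact order of growth for
functions that are not homogeneous.

The upper bound is due to \cite[Section 3.2]{FHKL}, where it is proved that
any homogeneous $f:\{-1,1\}^n\to[-1,1]$ of degree $d\ge2$ satisfies
\begin{align}\label{eq:harris}
\max_{x\in\{-1,1\}^n}\sum_{r=1}^n|D_rf(x)|\le C\,d\log d .
\end{align}
This is a case of Harris' Markov inequality for homogeneous polynomials on real
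normed spaces \cite{H}. R\'ev\'esz and Sarantopoulos \cite{RS} showed that the
logarithm in Harris' inequality is necessary. Their result concerns the
derivative at a single point, and gives no lower bound for an average over the
cube.
\end{remark}

By averaging independent copies of a function given by Theorem \ref{thm:main},
we find that \eqref{eq:harris} can be sharp at nearly every vertex.

\begin{corollary}\label{cor:most}
There exists a positive absolute constant $c$ with the following property. For
any integer $d\ge2$ and any $\eta\in(0,1)$, there exist $n\in\mathbb N$ and a
homogeneous $f:\{-1,1\}^n\to[-1,1]$ of degree $d$ such that
$\sum_r|D_rf(x)|\ge c\,d\log d$ on a set of measure at least $1-\eta$.
\end{corollary}

The polynomials that we first construct are not homogeneous. We make them
homogeneous by means of the following theorem. Let $e_m$ denote the elementary
symmetric polynomial of degree $m$; on the cube, it is a Krawtchouk polynomial.
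For $K\in\mathbb N$, integers $0\le\nu\le K/2$, and $y\in\{-1,1\}^{2K}$, put
\begin{align}\label{eq:xi}
\xi_\nu(y):=\frac{(-1)^\nu e_{K-2\nu}(y)}{\E|e_K|}.
\end{align}

\begin{theorem}\label{thm:hom}
Let $d_0,K\in\mathbb N$ and $A\in(0,\infty)$. For each integer
$0\le\nu\le K/2$, let $f_\nu:\{-1,1\}^n\to\mathbb C$ be homogeneous of degree
$d_0+2\nu$. Assume that, for any $\alpha\in[-\frac\pi2,\frac\pi2]$,
\begin{align}\label{eq:homass}
\Big\|\sum_\nu e^{2i\nu\alpha}f_\nu\Big\|_\infty\le Ae^{K\alpha^2/8}.
\end{align}
Then there exists a real-valued function $f$ on a discrete cube, homogeneous of
degree $d_0+K$, such that
\begin{align*}
\|f\|_\infty\le CA\quad\text{and}\quad
\Inf[f]\ge\E_y\Inf\Big[\Re\sum_\nu\xi_\nu(y)f_\nu\Big],
\end{align*}
where $C$ is an absolute constant.
\end{theorem}

The example behind Theorem \ref{thm:main} is a sum over $M\sim(\log k)^2$
levels of a tree, where $k$ is a large integer. Each level raises the degree by
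$O(k)$ and contributes about $k\log k$ to the influence. The logarithm comes
from the polynomial $\prod_{n\le k}(1+i\zeta/n)$, which behaves like
$e^{i\zeta\log k}$ near the origin and grows only exponentially on the real
line. The same phenomenon causes the logarithm in the Markov inequality for the
weight $e^{-|x|}$; see Nevai and Totik \cite{NT} and \cite[Section 7]{L}. We
offset the exponential growth by attaching random signs to rare events. Such a
sum has both an $\ell^1$ and an $\ell^2$ estimate, an interplay familiar from
Rosenthal's work \cite{R}, and the better of the two supplies exponential decay
on each side of the origin (Lemma \ref{lem:G}). Near the origin, the
contributions of the levels telescope (Lemma \ref{lem:step} and Proposition
\ref{prop:tree}).

Section \ref{sec2} contains two identities for elementary symmetric
polynomials and the proof of Theorem \ref{thm:hom}. In Section \ref{sec3}, we
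estimate the polynomials attached to one level, assemble them on a tree, and
then deduce Theorem \ref{thm:main} and Corollary \ref{cor:most}.

We use the following notation. We write $[m]:=\{1,\dots,m\}$, and $|t|$ is the
Euclidean norm of $t\in\mathbb R^k$. The letter $i$ is reserved for the
imaginary unit, and empty products equal $1$. The letters $c$ and $C$ denote
positive absolute constants which may change from line to line. Both
$X\lesssim Y$ and $X=O(Y)$ stand for $|X|\le CY$, while $X\sim Y$ stands for
$X\lesssim Y\lesssim X$.

\section{Proof of Theorem \ref{thm:hom}}\label{sec2}

This section rests on two exact computations. The first is a form of the
classical reciprocity of Krawtchouk polynomials.

\begin{lemma}\label{lem:kraw}
Let $K\in\mathbb N$ and let $y$ be uniformly distributed on $\{-1,1\}^{2K}$.
\begin{enumerate}
\item[\rm(i)] $\E|e_K(y)|=2^{-K}\binom{2K}{K}\sim2^KK^{-1/2}$.
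\item[\rm(ii)] For any $\theta\in\mathbb R$,
$\E\prod_{r=1}^{2K}|1+e^{i\theta}y_r|=(1+|\sin\theta|)^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_m$ be the set of points with exactly $m$ coordinates equal to $-1$. If
$|S|=K$, then $\sum_{y\in Y_m}\prod_{r\in S}y_r$ is the coefficient $a_m$ of
$s^m$ in $(1-s)^K(1+s)^K=(1-s^2)^K$. Since $e_K$ is constant on $Y_m$, we have
$\sum_{y\in Y_m}|e_K(y)|=\binom{2K}K|a_m|$. Now $\sum_m|a_m|=2^K$, and (i)
follows. For (ii), the factors are independent and each has mean
$|\cos\frac\theta2|+|\sin\frac\theta2|=(1+|\sin\theta|)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $g(x,y):=\sum_\nu\xi_\nu(y)f_\nu(x)$. This function is homogeneous of degree
$d_0+K$. Since $e_m(y)$ is the coefficient of $s^m$ in $\prod_r(1+sy_r)$,
\begin{align*}
g(x,y)=\frac1{2\pi\,\E|e_K|}\int_0^{2\pi}e^{-iK\theta}
\prod_{r=1}^{2K}(1+e^{i\theta}y_r)\sum_\nu(-e^{2i\theta})^\nu f_\nu(x)\,d\theta .
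\end{align*}
Substitute $\theta=\alpha+\frac\pi2$, so that $-e^{2i\theta}=e^{2i\alpha}$. For
$|\alpha|\le\frac\pi2$, we have $1+\cos\alpha\le2e^{-\alpha^2/4}$. Therefore
Lemma \ref{lem:kraw}, periodicity, and \eqref{eq:homass} give
\begin{align}\label{eq:gbound}
\E_y\max_x|g(x,y)|
\lesssim A\sqrt K\int_{-\pi/2}^{\pi/2}e^{-K\alpha^2/8}\,d\alpha\lesssim A .
\end{align}
For each $y'\in\{-1,1\}^{2K}$, take a separate copy $x^{y'}$ of the variables
$x$, and define
\begin{align*}
f:=4^{-K}\sum_{y'\in\{-1,1\}^{2K}}\Re g\big(x^{y'},yy'\big),
\end{align*}
where $yy'$ is the coordinatewise product. Then $f$ is homogeneous of degree
$d_0+K$, and $\|f\|_\infty\lesssim A$ by \eqref{eq:gbound}. The variables
$x^{y'}$ occur in only one summand, so the sum of their influences is
$4^{-K}\E_y\Inf[\Re g(\cdot,y)]$. Summation over $y'$ finishes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:most}}
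\label{sec3}

In this section, $k$ is an integer larger than a suitable absolute constant.
We set
\begin{align*}
L:=\sum_{n=1}^k\frac1n,\quad M:=\lceil L^2\rceil,\quad\lambda:=\frac L{800},
\quad B:=\Big\lfloor\frac{2^k}M\Big\rfloor,\quad
v:=\frac B{2^k}\in\Big[\frac1{2M},\frac1M\Big].
\end{align*}
For $\sigma\in\{-1,1\}$, consider the following polynomials in one complex
variable:
\begin{align*}
q(\zeta)&:=\frac1{iL\zeta}
\Big[\prod_{n=1}^k\Big(1+\frac{i\zeta}n\Big)-1\Big],\\
R_\sigma(\zeta)&:=\Big(1-\frac\zeta{400k}\Big)^{300k}
\Big[q\Big(\frac{\sigma\zeta}{2000}\Big)\Big]^5,\\
\varphi(\zeta)&:=(1-\zeta^2)\Big(1+\frac{i\lambda\zeta}M\Big)^M .
\end{align*}
All three equal $1$ at the origin, and $|R_1|=|R_{-1}|$ on $\mathbb R$. For
$t,\beta\in\mathbb C^k$, we always write $u:=t_1+\dots+t_k$, and we define
\begin{align*}
G_\sigma(t,\beta):=R_\sigma(u)\prod_{l=1}^k(1+\beta_l)
\quad\text{and}\quad
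P(t):=\frac1{2i}\Big[\prod_{l=1}^k\varphi(t_l)-\prod_{l=1}^k\varphi(-t_l)\Big].
\end{align*}
The polynomial $P$ is odd, its linear part is $\lambda u$, and
$P(t)=\Im\prod_l\varphi(t_l)$ for real $t$. The inequality
$|1+\zeta|\le\exp(\Re\zeta+|\zeta|^2/2)$ gives
\begin{align}\label{eq:phi}
\Big|1+\frac{i\lambda\zeta}M\Big|^M
\le\exp\Big(L|\Im\zeta|+\frac{|\zeta|^2}{100}\Big).
\end{align}
Hence $|\varphi(s)|\le e^{-s^2/2}$ on $[-1,1]$ and $|P|\le1$ on $[-1,1]^k$.

We begin with the growth of $R_\sigma$.

\begin{lemma}\label{lem:R}
Let $\sigma\in\{-1,1\}$.
\begin{enumerate}
\item[\rm(i)] If $\Lambda\ge1$ and $|\zeta|\le3k$, then
\begin{align*}
|R_\sigma(\zeta)|\le\exp\Big(-\frac34\Re\zeta+\frac{|\zeta|}{100}
+\Lambda|\Im\zeta|+5ke^{-\Lambda}\Big).
\end{align*}
\item[\rm(ii)] If $u$ is real and $1\le|u|\le k$, then
$|R_\sigma(u)|\lesssim L^{-5}\exp(-\frac34u+\frac{|u|}{100})$.
\end{enumerate}
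\end{lemma}

\begin{proof}
Let $a,b\in\mathbb R$. Then $|1+i(a+ib)/n|\le|1+ia/n|(1+|b|/n)$, and Euler's
product for $\sinh$ gives $\prod_{n\ge1}|1+ia/n|\le e^{\pi|a|/2}$. Put
$n_0:=ke^{-\Lambda}$. Using $\log(1+s)\le\min\{\sqrt s,s\}$ for $s\geq0$, we
obtain
\begin{align*}
\sum_{n=1}^k\log\Big(1+\frac{|b|}n\Big)
\le\sum_{n\le n_0}\sqrt{\frac{|b|}n}+\sum_{n_0<n\le k}\frac{|b|}n
\le2\sqrt{|b|n_0}+(1+\Lambda)|b|\le n_0+(\Lambda+2)|b| .
\end{align*}
Moreover, $q(\zeta)=\sum_{n=1}^k\frac1{nL}\prod_{m<n}(1+i\zeta/m)$ is a convex
combination of partial products. Thus
\begin{align*}
|q(a+ib)|\le\exp\Big(\frac\pi2|a|+(\Lambda+2)|b|+ke^{-\Lambda}\Big).
\end{align*}
For $|\zeta|\le3k$, we also have
\begin{align*}
\Big|1-\frac\zeta{400k}\Big|^{300k}
\le\exp\Big(-\frac34\Re\zeta+\frac{3|\zeta|}{1000}\Big).
\end{align*}
Since $\frac3{1000}+\frac{5\pi}{4000}<\frac1{100}$, this proves (i). For (ii),
use instead the bound $|q(a)|\le2e^{\pi|a|/2}/(L|a|)$.
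\end{proof}

For $t\in[-1,1]^k$, define
\begin{align*}
G^0_\sigma(t,\beta):=G_\sigma(t,\beta)\mathbf 1_{\{|u|\le1\}},\qquad
\rho_\sigma(t):=G_\sigma^0(t,t),\qquad
h(t):=\min\{1,\,L^2u^2+|t|^2\}.
\end{align*}
Let $\mu_t$ be the product probability measure on $\{-1,1\}^k$ with mean $t$.
If $\beta$ has law $\mu_t$, then
\begin{align}\label{eq:mean}
\E\,G^0_\sigma(t,\beta)=\rho_\sigma(t)
\quad\text{and}\quad
\E|G^0_\sigma(t,\beta)|=|\rho_\sigma(t)| .
\end{align}
The next lemma shows that $\rho_\sigma-1$ is close to $i\sigma P$, with an error
controlled by the loss in the modulus of $\rho_\sigma$.

\begin{lemma}\label{lem:step}
For any $\sigma\in\{-1,1\}$ and $t\in[-1,1]^k$,
\begin{align}\label{eq:step1}
|\rho_\sigma(t)|\le1+CL^{-2}-ch(t)
\end{align}
and
\begin{align}\label{eq:step2}
|\rho_\sigma(t)-1-i\sigma P(t)|\lesssim h(t)+L^{-2}.
\end{align}
\end{lemma}

\begin{proof}
If $|u|>1$, then $\rho_\sigma(t)=0$ and $h(t)=1$, and both estimates are clear.
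Assume that $|u|\le1$ and put $\tau:=Lu/2000$. For real $a$ with
$|a|\le\frac12$, we have $\prod_{n\le k}(1+ia/n)=e^{iLa}+O(a^2)$. Hence
\begin{align}\label{eq:sinc}
q\Big(\frac{\sigma u}{2000}\Big)
=e^{i\sigma\tau/2}\,\frac{\sin(\tau/2)}{\tau/2}+O\big(|\tau|L^{-2}\big).
\end{align}
Since $1+s\le e^{s-s^2/4}$ on $[-1,1]$, we have
\begin{align*}
|\rho_\sigma(t)|\le e^{-|t|^2/4}J,\quad\text{where}\quad
J:=e^{|u|/4}\Big|q\Big(\frac{\sigma u}{2000}\Big)\Big|^5 .
\end{align*}
We estimate $J$ by \eqref{eq:sinc} in three cases.

\emph{Case (1)} $|\tau|\le1$. Here
$0\le\sin(\tau/2)/(\tau/2)\le1-\tau^2/25$, and therefore
\begin{align*}
J\le\exp\Big(-\frac{\tau^2}5+\frac{C|\tau|}L\Big)
\le\exp\Big(-\frac{\tau^2}{10}+CL^{-2}\Big).
\end{align*}

\emph{Case (2)} $1<|\tau|\le\sqrt L$. Here $|u|\lesssim L^{-1/2}$ and
$|\sin(\tau/2)/(\tau/2)|\le0.96$. Thus $J\le0.9$ for large $k$.

\emph{Case (3)} $|\tau|>\sqrt L$. Since $|\tau|\le L$, we have
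$J\lesssim L^{-5/2}$, and again $J\le0.9$.

In all cases, $J\le1+CL^{-2}-c\min\{1,\tau^2\}$. Together with
$e^{-|t|^2/4}\le1-\frac15\min\{1,|t|^2\}$, this gives \eqref{eq:step1}.

If $h(t)\ge\frac14$, then \eqref{eq:step2} follows from \eqref{eq:step1} and
$|P|\le1$. Otherwise $h(t)=L^2u^2+|t|^2<\frac14$, and taking logarithms gives
\begin{align*}
\prod_l(1+t_l)=e^{u+O(|t|^2)}\quad\text{and}\quad
\prod_l\varphi(t_l)=e^{i\lambda u+O(|t|^2)} .
\end{align*}
Here we used $\lambda^2\le M$. Since $\frac52\tau=\lambda u$, these expansions
and \eqref{eq:sinc} yield
\begin{align*}
\rho_\sigma(t)=1+i\sigma\lambda u+O(h(t)+|u|)
\quad\text{and}\quad P(t)=\lambda u+O(h(t)).
\end{align*}
Finally, $|u|\le L^2u^2+L^{-2}$, and \eqref{eq:step2} follows.
\end{proof}

To verify \eqref{eq:homass}, we need to deform these polynomials. The
\emph{weight} of a monomial $\prod_lt_l^{n_l}\beta_l^{n_l'}$ is defined to be
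$\sum_l\lfloor(n_l+n_l')/2\rfloor$. For a polynomial $W(t,\beta)$ and
$z\in\mathbb C$, let $W^{(z)}$ be obtained from $W$ by multiplying each monomial
of weight $\nu$ by $z^{2\nu}$. For $z\ne0$, put
$\theta_{\pm1}:=(1\pm z^{-1})/2$. Then
$\theta_1z^n+\theta_{-1}(-z)^n=z^{2\lfloor n/2\rfloor}$, and so
\begin{align}\label{eq:deform}
W^{(z)}(t,\beta)=\sum_{s\in\{-1,1\}^k}\theta_{s_1}\cdots\theta_{s_k}\,
W(zst,zs\beta),
\end{align}
with coordinatewise products. From now on, $\delta:=|z-1|$.

We shall use the following consequence of the Schwarz lemma. Let $\Phi$ be a
polynomial in $z$ with values in a complex seminormed space, with $\Phi(1)=0$.
Let $b\ge0$ and $\delta_0\ge k^{-1/3}$. Suppose that $\|\Phi(z)\|\le A$ for
$\delta\le k^{-1/3}$ and that $\|\Phi(z)\|\le Ae^{b\delta^2}$ for
$\delta\le\delta_0$. Then, for $\delta\le\delta_0$,
\begin{align}\label{eq:schwarz}
\|\Phi(z)\|\le Ak^{1/3}\delta\,e^{b\delta^2}\le Ak^{-1/6}e^{(b+k)\delta^2}.
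\end{align}
Indeed, the first inequality is trivial if $\delta\ge k^{-1/3}$, and otherwise
follows from the Schwarz lemma and the Hahn--Banach theorem. The second holds
because $\sqrt k\,\delta\le e^{k\delta^2}$.

For $t\in[-1,1]^k$ and a pair $W=(W_1,W_{-1})$ of functions of $(t,\beta)$,
define the seminorm
\begin{align*}
\mathcal N_t(W):=\frac1B\,\E\Big(\sum_{a=1}^B
\max_{\sigma=\pm1}|W_\sigma(t,\beta^a)|^2\Big)^{1/2},
\end{align*}
where $\beta^1,\dots,\beta^B$ are independent with law $\mu_t$. For
$p\in[1,2]$, the $\ell^2$ norm is at most the $\ell^p$ norm, so Jensen's
inequality gives
\begin{align}\label{eq:Np}
\mathcal N_t(W)\le B^{\frac1p-1}
\Big(\E\max_\sigma|W_\sigma(t,\beta^1)|^p\Big)^{1/p}.
\end{align}

\begin{lemma}\label{lem:G}
There exists an absolute constant $\delta_0\in(0,\frac1{10}]$ such that, for any
$t\in[-1,1]^k$ and any $z$ with $\delta\le\delta_0$,
\begin{align*}
\mathcal N_t(G^0)\le1+CL^{-2}\quad\text{and}\quad
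\mathcal N_t\big(G^{(z)}-G^0\big)\lesssim L^{-4}e^{Ck\delta^2}.
\end{align*}
\end{lemma}

\begin{proof}
Since $|G^0_1|=|G^0_{-1}|$, the first estimate follows from \eqref{eq:Np} with
$p=1$, \eqref{eq:mean}, and \eqref{eq:step1}. For the second, let $p:=2$ if
$u\ge0$ and $p:=\frac54$ if $u<0$. In both cases,
\begin{align}\label{eq:p}
\frac up-\frac34u+\frac{|u|}{40}\le0 .
\end{align}
We proceed in three steps.

\emph{Step 1.} We estimate mixed differences of $H(t):=R_\sigma(zu)$. Let
$0<\delta\le\delta_0$ and $\Lambda:=3\log\frac1\delta$. We choose $\delta_0$ so
small that $3e^6\Lambda\delta\le1$ for all such $\delta$. Let $\Delta_lH(t)$ be
$H(t)$ minus the value of $H$ at the point obtained by changing the sign of
$t_l$. For $T\subset[k]$ with $|T|=n\ge1$,
\begin{align*}
\Big(\prod_{l\in T}\Delta_l\Big)H(t)=\prod_{l\in T}(2zt_l)
\int_{[0,1]^T}\frac{d^nR_\sigma}{d\zeta^n}(zu_s)\,ds,
\qquad u_s:=u-2\sum_{l\in T}s_lt_l .
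\end{align*}
Here $|u_s|\le k$ and $|u_s-u|\le2n$. On the circle $|\zeta-zu_s|=n/\Lambda$, we
therefore have
\begin{align*}
|\zeta|\le3k,\qquad|\zeta-u|\le\delta|u|+4n,\qquad
|\Im\zeta|\le\delta|u|+2\delta n+\frac n\Lambda .
\end{align*}
By Lemma \ref{lem:R}(i), $|R_\sigma|\le e^{6n}E$ on this circle, where
\begin{align*}
E:=\exp\Big(-\frac34u+\frac{|u|}{40}+5k\delta^3\Big).
\end{align*}
Cauchy's estimate and $n!\le n^n$ now give
\begin{align}\label{eq:diff}
\Big|\Big(\prod_{l\in T}\Delta_l\Big)H(t)\Big|\le E\prod_{l\in T}b_l,
\qquad b_l:=3e^6\Lambda|t_l| .
\end{align}
For $T=\emptyset$, this estimate follows directly from Lemma \ref{lem:R}(i).

\emph{Step 2.} We show that
\begin{align}\label{eq:crude}
\mathcal N_t\big(G^{(z)}\big)\lesssim Le^{Ck\delta^3}.
\end{align}
By \eqref{eq:deform},
\begin{align*}
G^{(z)}_\sigma(t,\beta)=\prod_{l=1}^k
\Big[1+\beta_l-\frac{z-1}{2z}(1-z\beta_l)\Delta_l\Big]H(t).
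\end{align*}
The coefficient of $\Delta_l$ has modulus at most $2\delta^2$ if $\beta_l=1$,
and at most $2\delta$ if $\beta_l=-1$. Expanding the product and using
\eqref{eq:diff}, we obtain, for $\beta\in\{-1,1\}^k$,
\begin{align*}
\big|G_\sigma^{(z)}(t,\beta)\big|\le2^kE
\prod_{\beta_l=1}(1+\delta^2b_l)\prod_{\beta_l=-1}\delta b_l .
\end{align*}
Since $B=2^kv$ and $v\le1$, \eqref{eq:Np} implies that
\begin{align*}
\mathcal N_t\big(G^{(z)}\big)\le v^{-1/2}E\prod_{l=1}^k
\Big[(1+t_l)(1+\delta^2b_l)^p+(1-t_l)(\delta b_l)^p\Big]^{1/p}.
\end{align*}
Recall that $\delta b_l\le1$. By Young's inequality, the $l$-th bracket is at
most
\begin{align*}
1+t_l+C\delta^2\Lambda|t_l|+C(\delta\Lambda|t_l|)^{5/4}
&\le1+t_l+\frac{t_l^2}4+C(\delta^2\Lambda)^2+C(\delta\Lambda)^{10/3}\\
&\le e^{t_l}+C\delta^3\le e^{t_l+C\delta^3}.
\end{align*}
Now \eqref{eq:crude} follows from \eqref{eq:p} and $v^{-1/2}\lesssim L$. It
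extends to $\delta=0$ by continuity.

\emph{Step 3.} By \eqref{eq:crude}, we may apply \eqref{eq:schwarz} to
$\Phi(z):=G^{(z)}-G$, with $A=CL$ and $b=Ck$. This gives
\begin{align*}
\mathcal N_t\big(G^{(z)}-G\big)\lesssim Lk^{-1/6}e^{Ck\delta^2}
\lesssim L^{-4}e^{Ck\delta^2}.
\end{align*}
If $|u|\le1$, then $G(t,\cdot)=G^0(t,\cdot)$. If $|u|>1$, then \eqref{eq:Np},
Lemma \ref{lem:R}(ii), and \eqref{eq:p} give
\begin{align*}
\mathcal N_t(G-G^0)\le v^{-1/2}|R_1(u)|\prod_l(1+t_l)^{1/p}
\le v^{-1/2}|R_1(u)|e^{u/p}\lesssim L^{-4}.
\end{align*}
The triangle inequality finishes the proof.
\end{proof}

The polynomial $P$ is easier to handle, because of its product structure.

\begin{lemma}\label{lem:P}
For any $t\in[-1,1]^k$ and any $z$ with $\delta\le\delta_0$,
\begin{align*}
\big|P^{(z)}(t)\big|\le e^{CkM\delta^2}\quad\text{and}\quad
\big|P^{(z)}(t)-P(t)\big|\lesssim M^{-1}e^{CkM\delta^2}.
\end{align*}
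\end{lemma}

\begin{proof}
By \eqref{eq:deform}, $P^{(z)}$ is obtained from $P$ by replacing $\varphi$ with
\begin{align*}
\varphi_z(s):=\varphi(zs)-\theta_{-1}[\varphi(zs)-\varphi(-zs)].
\end{align*}
Let $s\in[-1,1]$. Since $|1-z^2s^2|\le1-\frac34s^2$, \eqref{eq:phi} gives
$|\varphi(zs)|\le e^{L\delta|s|-s^2/2}$. By \eqref{eq:phi} and Cauchy's estimate
on circles of radius $1/L$, we also have
$|\varphi'(\zeta)|\lesssim Le^{L|\Im\zeta|}$ for $|\zeta|\le2$. As
$|\theta_{-1}|\le\delta$, it follows that
\begin{align*}
|\varphi_z(s)|\le e^{L\delta|s|}\big(e^{-s^2/2}+CL\delta|s|\big)
\le e^{CL\delta|s|-s^2/2}\le e^{CL^2\delta^2}.
\end{align*}
This proves the first estimate.

Next, $\varphi_z(s)-\varphi(s)$ is $O(1)$ when $\delta\le1/L$ and the complex
number $s$ is within distance $1/L$ of $[-1,1]$. It vanishes at $z=1$, so it is
$O(L\delta)$ there by the Schwarz lemma. By Cauchy's estimate, its second
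derivative in $s$ is $O(L^3\delta)$ on $[-1,1]$. Its value and its first
derivative vanish at $s=0$, since the monomials $1$ and $s$ have weight zero.
Hence, for $\delta\le k^{-1/3}$ and $s\in[-1,1]$,
\begin{align*}
|\varphi_z(s)|\le e^{-s^2/2}+CL^3\delta s^2\le1 .
\end{align*}
Thus $|P^{(z)}(t)|\le1$ for $\delta\le k^{-1/3}$. The second estimate now follows
from \eqref{eq:schwarz}, applied to $\Phi(z):=P^{(z)}(t)-P(t)$ with $A=2$.
\end{proof}

We now put $M$ levels together. Let $N\in\mathbb N$. For each $m\in[M]$, consider
the random arrays
\begin{align*}
\kappa^m=(\kappa^m_{l,a})_{l\in[k],\,a\in[B]}\quad\text{and}\quad
\varepsilon^m=(\varepsilon^m_{j,a})_{j\in[m],\,a\in[B]}.
\end{align*}
The entries of $\kappa^m$ are uniform on $[N]$, those of $\varepsilon^m$ are
uniform on $\{-1,1\}$, and all the entries of all the arrays are independent.
Put
\begin{align*}
\omega_m:=(\kappa^1,\varepsilon^1,\dots,\kappa^m,\varepsilon^m),
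\end{align*}
and let $\Omega_m$ be the finite set of values of $\omega_m$. The set $\Omega_0$
consists of the empty sequence $\omega_0$.

For each $j\in[M]$ and each $\omega\in\Omega_{j-1}$, we introduce a separate
$k\times N$ matrix $x^\omega$ of variables with values in $\{-1,1\}$, called a
\emph{block of level $j$}. Let $x$ denote the collection of all the blocks.
Given $x$, define random vectors $t^j\in[-1,1]^k$ and
$\beta^{j,a}\in\{-1,1\}^k$ by
\begin{align*}
t^j_l:=\frac1N\sum_{r=1}^Nx^{\omega_{j-1}}_{l,r}\quad\text{and}\quad
\beta^{j,a}_l:=x^{\omega_{j-1}}_{l,\kappa^j_{l,a}} .
\end{align*}
For every fixed $x$, these vectors have the following property:
\begin{align}\label{eq:fresh}
\begin{gathered}
t^j\text{ is determined by }\omega_{j-1}\text{ and, conditionally on }
\omega_{j-1},\\
\text{the vectors }\beta^{j,1},\dots,\beta^{j,B}
\text{ are independent with law }\mu_{t^j}.
\end{gathered}
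\end{align}
For $\mathbf a=(a_1,\dots,a_m)\in[B]^m$ and $j\in[m+1]$, let
$\sigma_j(\mathbf a):=\prod_{r=1}^{j-1}\varepsilon^{j-1}_{r,a_r}$. Finally, define
\begin{align}\label{eq:U}
U_m^{(z)}:=B^{-m}\sum_{\mathbf a\in[B]^m}\sigma_{m+1}(\mathbf a)
\prod_{j=1}^mG^{(z)}_{\sigma_j(\mathbf a)}\big(t^j,\beta^{j,a_j}\big),
\end{align}
so that $U_0^{(z)}=1$, and
\begin{align}\label{eq:F}
F^{(z)}(x):=\sum_{m=0}^{M-1}\E\Big[P^{(z)}\big(t^{m+1}\big)\,U_m^{(z)}\Big].
\end{align}
The expectation is over the random arrays only, with $x$ fixed.

\begin{proposition}\label{prop:tree}
There exists an absolute constant $C_1$ such that, for any $N$, any $x$, and any
$z$ with $\delta\le2$,
\begin{align*}
\big|F^{(z)}(x)\big|\le C_1e^{C_1kM\delta^2}.
\end{align*}
\end{proposition}

\begin{proof}
Fix $x$, and assume for the moment that $\delta\le\delta_0$. Let $U_m^0$ be given
by \eqref{eq:U} with $G^0$ in place of $G^{(z)}$.

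\emph{Step 1.} We bound the main term by telescoping. For $0\le m\le M$ and
$\mathbf a\in[B]^m$, put
\begin{align*}
\gamma_{\mathbf a}:=B^{-m}\prod_{j=1}^m
G^0_{\sigma_j(\mathbf a)}\big(t^j,\beta^{j,a_j}\big),\qquad
X_m:=\sum_{\mathbf a\in[B]^m}\gamma_{\mathbf a},\qquad
Y_m:=\sum_{\mathbf a\in[B]^m}|\gamma_{\mathbf a}| .
\end{align*}
Then $X_0=Y_0=1$, $|X_m|\le Y_m$, and $|U_m^0|\le Y_m$. For $m<M$, the quantities
$\gamma_{\mathbf a}$, $\sigma_{m+1}(\mathbf a)$, and $t^{m+1}$ are determined by
$\omega_m$. By \eqref{eq:fresh} and \eqref{eq:mean},
\begin{align*}
\E[X_{m+1}\mid\omega_m]&=\sum_{\mathbf a\in[B]^m}\gamma_{\mathbf a}\,
\rho_{\sigma_{m+1}(\mathbf a)}\big(t^{m+1}\big),\\
\E[Y_{m+1}\mid\omega_m]&=\sum_{\mathbf a\in[B]^m}|\gamma_{\mathbf a}|\,
\big|\rho_{\sigma_{m+1}(\mathbf a)}\big(t^{m+1}\big)\big| .
\end{align*}
The second identity and \eqref{eq:step1} give
\begin{align*}
\E Y_{m+1}\le(1+CL^{-2})\,\E Y_m-c\,\E\big[Y_mh(t^{m+1})\big].
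\end{align*}
Since $M\lesssim L^2$, iterating and then summing this inequality yields
\begin{align}\label{eq:Y}
\max_{0\le m\le M}\E Y_m\lesssim1\quad\text{and}\quad
\sum_{m=0}^{M-1}\E\big[Y_mh(t^{m+1})\big]\lesssim1 .
\end{align}
The first identity and \eqref{eq:step2} give
\begin{align*}
\Big|\E X_{m+1}-\E X_m-i\,\E\big[P(t^{m+1})U_m^0\big]\Big|
\lesssim\E\big[Y_m\big(h(t^{m+1})+L^{-2}\big)\big].
\end{align*}
Summing over $m$ and using \eqref{eq:Y}, we see that
$\sum_{m<M}\E[P(t^{m+1})U_m^0]=O(1)$. By Lemma \ref{lem:P} and \eqref{eq:Y}
again,
\begin{align}\label{eq:mainterm}
\Big|\sum_{m=0}^{M-1}\E\big[P^{(z)}(t^{m+1})U_m^0\big]\Big|
\lesssim e^{CkM\delta^2}.
\end{align}

\emph{Step 2.} We bound the remainder by orthogonality. Let $1\le m<M$. For
$I\subset[m]$, put $W^j:=G^{(z)}-G^0$ if $j\in I$ and $W^j:=G^0$ otherwise, and
let
\begin{align*}
\gamma^I_{\mathbf a}:=B^{-m}\prod_{j=1}^m
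W^j_{\sigma_j(\mathbf a)}\big(t^j,\beta^{j,a_j}\big).
\end{align*}
Then
$U_m^{(z)}-U_m^0=\sum_{I\ne\emptyset}\sum_{\mathbf a}
\sigma_{m+1}(\mathbf a)\gamma^I_{\mathbf a}$.
The coefficients $\gamma^I_{\mathbf a}$ are determined by $\omega_{m-1}$ and
$\kappa^m$, so they are independent of $\varepsilon^m$. On the other hand, the
signs $\sigma_{m+1}(\mathbf a)$, $\mathbf a\in[B]^m$, are orthonormal functions
of $\varepsilon^m$. Therefore
\begin{align*}
\E\Big|\sum_{\mathbf a}\sigma_{m+1}(\mathbf a)\gamma^I_{\mathbf a}\Big|
\le\E\Big(\sum_{\mathbf a}|\gamma^I_{\mathbf a}|^2\Big)^{1/2}
\le\E\prod_{j=1}^m\frac1B\Big(\sum_{a=1}^B\max_\sigma
\big|W_\sigma^j(t^j,\beta^{j,a})\big|^2\Big)^{1/2}.
\end{align*}
By \eqref{eq:fresh}, the $j$-th factor has conditional expectation
$\mathcal N_{t^j}(W^j)$ given $\omega_{j-1}$, while the earlier factors are
determined by $\omega_{j-1}$. We condition successively for $j=m,\dots,1$ and use
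Lemma \ref{lem:G}. This bounds the last expectation by
$\eta_0^{m-|I|}\eta_1^{|I|}$, where $\eta_0:=1+CL^{-2}$ and
$\eta_1:=CL^{-4}e^{Ck\delta^2}$. Since $M\sim L^2$, we obtain
\begin{align*}
\E\big|U_m^{(z)}-U_m^0\big|\le(\eta_0+\eta_1)^m-\eta_0^m
\le M\eta_1(\eta_0+\eta_1)^M\lesssim M^{-1}e^{CkM\delta^2}.
\end{align*}
Combined with \eqref{eq:mainterm} and the uniform bound on $P^{(z)}$ in Lemma
\ref{lem:P}, this proves the proposition for $\delta\le\delta_0$.

\emph{Step 3.} We have $\deg G_\sigma\le306k$ and $\deg P\le k(M+2)$. Hence
$F^{(z)}(x)$ is a polynomial in $z$ of degree at most $D:=307kM$. Apply the
maximum principle to $(z-1)^{-D}F^{(z)}(x)$ outside the disc
$\{|z-1|<\delta_0\}$. For $\delta_0\le\delta\le2$, we obtain
\begin{align*}
\big|F^{(z)}(x)\big|\lesssim(2/\delta_0)^De^{CkM\delta_0^2}
\le e^{CkM\delta^2},
\end{align*}
because $\delta_0$ is an absolute constant. The proof is complete.
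\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from \eqref{eq:harris}. For the lower bound, fix a large
$k$. Below, $o(1)$ refers to $N\to\infty$ with $k$ fixed. There are four steps.

\emph{Step 1.} We replace \eqref{eq:F} by a multilinear expression. Fix $m$,
$\omega_m$, and $\mathbf a$, and expand
\begin{align*}
P\big(t^{m+1}\big)\prod_{j=1}^mG_{\sigma_j(\mathbf a)}\big(t^j,\beta^{j,a_j}\big)
\end{align*}
into formal monomials. Each monomial is a product, over the pairs $(j,l)$, of
factors $(t_l^j)^n$ or $(t_l^j)^n\beta_l^{j,a_j}$. Its \emph{weight} is the sum
over $j$ of the weights defined before \eqref{eq:deform}.

The factor indexed by $(j,l)$ depends only on row $l$ of the block
$x^{\omega_{j-1}}$. In this factor, replace $(t_l^j)^n$ by the average of all
products of $n$ distinct entries of that row. If $\beta_l^{j,a_j}$ is present,
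use only entries outside column $\kappa^j_{l,a_j}$. This changes the factor by
$O(n^2/N)$ uniformly in $x$, as one sees by comparing sampling with and without
replacement. The new factor is multilinear and homogeneous, of degree $n$ or
$n+1$, respectively.

Make these replacements in \eqref{eq:F} with $z=1$, and let $F_\nu(x)$ be the sum
of all the terms of weight $\nu$. Only weights with $2\nu\le307kM$ occur. For
fixed $m$, $\omega_m$, and $\mathbf a$, the number and the coefficients of the
formal monomials are bounded in terms of $k$. Thus
$\sum_\nu z^{2\nu}F_\nu(x)=F^{(z)}(x)+o(1)$, uniformly in $x$ and in $|z|=1$. By
Proposition \ref{prop:tree}, if $N$ is large, then
\begin{align}\label{eq:Fnu}
\Big\|\sum_\nu e^{2i\nu\alpha}F_\nu\Big\|_\infty\le2C_1e^{C_1kM\alpha^2}
\quad\text{for all }\alpha\in\mathbb R .
\end{align}

\emph{Step 2.} We homogenize. Take $kM$ new variables
$w=(w_{j,l})_{j\in[M],\,l\in[k]}$. Let $w\cdot x$ be obtained from $x$ by
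multiplying row $l$ of every block of level $j$ by $w_{j,l}$, and define
\begin{align*}
f_\nu(x,w):=F_\nu(w\cdot x)\prod_{j,l}w_{j,l}.
\end{align*}
Suppose that a multilinear monomial of $F_\nu$ contains $n_{j,l}$ variables from
row $l$ at level $j$. Then $\sum_{j,l}\lfloor n_{j,l}/2\rfloor=\nu$. The
corresponding monomial of $f_\nu$ contains $w_{j,l}$ exactly when $n_{j,l}$ is
even. Its degree is therefore
\begin{align*}
\sum_{j,l}\big(1+2\lfloor n_{j,l}/2\rfloor\big)=kM+2\nu .
\end{align*}
So $f_\nu$ is homogeneous of degree $kM+2\nu$, and \eqref{eq:Fnu} holds with
$f_\nu$ in place of $F_\nu$.

Fix an integer $C_2\ge\max\{307,8C_1\}$. We apply Theorem \ref{thm:hom} with
$d_0:=kM$, $K:=C_2kM$, and $A:=2C_1$. It gives a real-valued function $f$,
homogeneous of degree
\begin{align*}
d_k:=(C_2+1)kM,
\end{align*}
with $\|f\|_\infty\lesssim1$. Discarding the influences of $w$, and noting that
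$x\mapsto w\cdot x$ only changes the signs of some variables, we also obtain
\begin{align}\label{eq:inf}
\Inf[f]\ge\E_y\Inf[g_y],\quad\text{where}\quad
g_y:=\Re\sum_\nu\xi_\nu(y)F_\nu .
\end{align}
The functions $\xi_\nu$ in \eqref{eq:xi} do not depend on $N$, and
$\E|\xi_0|=1$.

\emph{Step 3.} We estimate the influence of each level. Fix $0\le m<M$ and
$\omega\in\Omega_m$, and let $\chi:=x^\omega_{l,r}$ be an entry of the block
$x^\omega$. Let $\E'$ denote the average over all the blocks of level at least
$m+1$. If $D_\chi$ denotes the discrete derivative in this variable, then
$\E'[\chi g_y]=\E'[\chi D_\chi g_y]$, and hence
\begin{align}\label{eq:coef}
\E_x|D_\chi g_y|\ge\E_x\big|\E'[\chi g_y]\big| .
\end{align}

We compute the right-hand side from the multilinear version of \eqref{eq:F}.
The summands with index $m'<m$ do not involve $\chi$. In a summand with index
$m'>m$, every monomial contains a variable of level $m'+1$, since $P$ has no
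constant term. Neither kind contributes to $\E'[\chi g_y]$. In the summand with
index $m$, only the value $\omega_m=\omega$ and the term $\lambda t_l$ of $P$
contribute. Thus
\begin{align*}
\E'[\chi F_\nu]=\frac\lambda{N|\Omega_m|}\,U_{m,\nu}(\omega,x),
\end{align*}
where $U_{m,\nu}$ is the part of weight $\nu$ of $U_m^{(1)}$ after the
replacements of Step 1. Summing \eqref{eq:coef} over $\omega$, $l$, $r$, and
$m$, we deduce from \eqref{eq:inf} that
\begin{align}\label{eq:sum}
\Inf[f]\ge k\lambda\sum_{m=0}^{M-1}
\E\Big|\Re\sum_\nu\xi_\nu(y)U_{m,\nu}(\omega_m,x)\Big| ,
\end{align}
where now $x$, $y$, and $\omega_m$ are independent and uniform.

For uniform $x$, we have $\E|t_l^j|\le N^{-1/2}$. So every formal monomial that
contains some $t_l^j$ contributes $o(1)$ to \eqref{eq:sum}. The other monomials
have weight zero and are not changed in Step 1. Since $R_\sigma(0)=1$, their sum
is
\begin{align*}
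v^{-m}\prod_{j=1}^mZ_j,\quad\text{where}\quad
Z_j:=\sum_{a=1}^B\varepsilon^m_{j,a}\mathbf 1_{\{\beta^{j,a}=(1,\dots,1)\}}.
\end{align*}
With probability $1-o(1)$, the columns $\kappa^j_{l,1},\dots,\kappa^j_{l,B}$ are
distinct for every $j\le m$ and every $l$. Conditionally on this event, the
vectors $\beta^{j,a}$ are independent, uniform on $\{-1,1\}^k$, and independent
of $\varepsilon^m$. The variables $Z_1,\dots,Z_m$ are then independent.
Considering the event that exactly one indicator in $Z_j$ is nonzero, we see
that each $|Z_j|$ has mean at least
\begin{align*}
v(1-2^{-k})^{B-1}\ge v(1-v).
\end{align*}
Consequently, each expectation in \eqref{eq:sum} is at least
\begin{align*}
(1-v)^m-o(1)\ge\Big(1-\frac1M\Big)^{M-1}-o(1)\ge\frac1e-o(1).
\end{align*}
For large $N$, we conclude that $\Inf[f]\ge kM\lambda/3$. Since
$\|f\|_\infty\lesssim1$ and $\lambda\sim\log k\sim\log d_k$, this gives
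$\mathcal H(d_k)\ge c\,d_k\log d_k$ for all large $k$.

\emph{Step 4.} It remains to treat the other degrees. Multiplying a homogeneous
function by a new variable raises its degree by one, preserves its supremum
norm, and does not decrease its total influence. Hence $\mathcal H$ is
nondecreasing. Since $d_k<d_{k+1}\le2d_k$ for large $k$, the lower bound follows
for all $d$ above an absolute constant. For the remaining $d$, it follows from
$\mathcal H(d)\ge d$ after decreasing $c$. This proves Theorem \ref{thm:main}.
\end{proof}

The corollary is now a consequence of the law of large numbers.

\begin{proof}[Proof of Corollary \ref{cor:most}]
By Theorem \ref{thm:main}, there is a homogeneous $g:\{-1,1\}^n\to[-1,1]$ of
degree $d$ with $\Inf[g]\ge c\,d\log d$. For $m\in\mathbb N$, let
\begin{align*}
f(x^1,\dots,x^m):=\frac1m\sum_{j=1}^mg(x^j),\qquad x^1,\dots,x^m\in\{-1,1\}^n .
\end{align*}
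Then $f$ is homogeneous of degree $d$ and $|f|\le1$. The sum of the moduli of its
discrete derivatives is $\frac1m\sum_j\sum_r|D_rg(x^j)|$. This is an average of
independent, identically distributed, bounded random variables with mean
$\Inf[g]$. If $m$ is large, it is at least $\frac12\Inf[g]$ with probability at
least $1-\eta$.
\end{proof}

\end{document}
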